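\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{combelow}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width
0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\newcommand{\bv}{\operatorname{BV}}
\newcommand{\dif}{\operatorname{d}\!}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\M}{\mathbb{R}^{N \times n}}
\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\RN}{\mathbb{R}^{N}}
\newcommand{\Ln}{\mathscr{L}^{n}}
\newcommand{\wstar}{\stackrel{*}{\rightharpoonup}}
\newcommand{\sobo}{\operatorname{W}}
\newcommand{\lebe}{\operatorname{L}}
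\newcommand{\hold}{\operatorname{C}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[Averaging $\bv$ gradients]{Concentration effects of $\bv$ gradients\\ survive averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 49J45, Secondary: 28B05}
\keywords{Generalized Young measures, Convex combinations, Functions of bounded variation}

\begin{abstract}
We give a short proof of the theorem of Kristensen and Rai\cb{t}\u{a} that the oscillation can be
removed from a $\bv$ gradient Young measure without changing its concentration. It suffices to
smooth the generating sequence and take convex combinations.
\end{abstract}
\maketitle

A bounded sequence in a Lebesgue space can fail to converge strongly by oscillating or by
concentrating, and its generalized Young measure records both effects. For gradients bounded in
$\lebe^p$, $1<p<\infty$, the decomposition lemmas of \cite{FMP,Kristensen} separate the two
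effects within the class of gradients. This is impossible for $p=1$, where Alberti's Lusin type
theorem \cite{Alberti0} shows that the oscillation need not have any gradient structure.
Kristensen and Rai\cb{t}\u{a} \cite[Thm.~1]{KrRa_conc} discovered that the concentration can
nevertheless be isolated:

\begin{theorem}\label{thm}
Let $\Omega\subset\Rn$ be a bounded Lipschitz domain and let $u_j,u\in\bv(\Omega,\RN)$ satisfy
$Du_j\wstar Du$ in $\mathscr{M}(\Omega,\M)$. Assume that $(Du_j)$ generates the Young measure
$\nu=(\nu_x,\lambda,\nu_x^\infty)$ and that $\lambda(\partial\Omega)=0$. Then for every smooth
approximation of the identity $(\phi_j)$ one can find $v_j\in\hold_c^\infty(\Omega,\RN)$ for which
$\bigl(D(\phi_j\ast u+v_j)\bigr)$ generates $\bigl(\delta_{\bar\nu_x},\lambda,\nu_x^\infty\bigr)$.
\end{theorem}

Here $\bar\nu_x$ is the barycentre of $\nu_x$. The kernels $\phi_j\in\hold^\infty(\Rn)$ are bounded
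in $\lebe^1$, have integral one, and satisfy $\int_{\{|y|>\delta\}}|\phi_j|\dif y\to0$ for each
$\delta>0$. To form $\phi_j\ast u$ we fix any compactly supported extension $u\in\bv(\Rn,\RN)$ with
$|Du|(\partial\Omega)=0$; see \cite[Prop.~3.21]{AFP} and Remark~\ref{rem:ext}.

The proof in \cite{KrRa_conc} goes through duality with quasiconvex integrands. It starts from the
Jensen inequalities of \cite{KrRi} and improves them by means of the convex deficiency integrand.
It then builds a new generating sequence with three lemmas from \cite{KrRa}, which rest on a
Hahn--Banach argument and an inhomogenization procedure and treat the absolutely continuous and
singular parts of $\lambda$ separately. None of this is needed below.

Our observation is that \textbf{convex combinations} remove oscillation but preserve concentration.
Along a subsequence, the concentrating parts of an $\lebe^1$ bounded sequence live on disjoint
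sets, so they cannot cancel when averaged. The remaining parts converge weakly, so suitable averages
of them converge strongly by Mazur's lemma. And an average of gradients is a gradient.

The ingredients are classical. The splitting of a subsequence goes back to Kadec and
Pe\l czy\'nski \cite{KaPe}, see also \cite{Weis}. Averaging is used to obtain almost everywhere
convergence in Koml\'os' theorem \cite{Komlos}, in combination with the splitting in \cite{DeSc},
and in connection with Young measures in \cite{FLSW}. The closest argument we know is that of
Gennaioli and Rindler \cite[Prop.~2.2]{GeRi}. They average two sequences that already converge to
zero in measure, after making them almost disjoint, to show that pure concentration measures form a
convex set. What we add is the use of averaging to pass from a general Young measure to its
concentration part.

We recall the definitions from \cite{AB,KrRi}, for maps with values in a finite dimensional
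Euclidean space $\V$. A \emph{Young measure} $\nu=(\nu_x,\lambda,\nu_x^\infty)$ consists of a finite
measure $\lambda\geq0$ on $\overline\Omega$ and measurable families of probability measures $\nu_x$
on $\V$ and $\nu_x^\infty$ on its unit sphere, with
$\int_\Omega\langle\nu_x,|\cdot|\rangle\dif x<\infty$. We call $F\colon\V\to\R$ \emph{admissible} if
it is Lipschitz and $F^\infty(z)\coloneqq\lim_{t\to\infty}F(tz)/t$ exists for all $z$. The limit is
then uniform on the unit sphere, so for every $\varepsilon>0$ there is $c_\varepsilon$ with
\begin{equation}\label{rec}
|F(z)-F^\infty(z)|\leq\varepsilon|z|+c_\varepsilon\quad\text{for }z\in\V.
\end{equation}
For a $\V$-valued measure $\mu=\mu^a\Ln+\mu^s$ on $\Omega$ we put
$F(\mu)\coloneqq F(\mu^a)\Ln+F^\infty\bigl(\frac{\dif\mu^s}{\dif|\mu^s|}\bigr)|\mu^s|$.
Functions on $\Omega$ are identified with absolutely continuous measures, and from now on $\wstar$
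means convergence against all $\eta\in\hold(\overline\Omega)$. A sequence $(\mu_j)$
\emph{generates} $\nu$ if
\begin{equation}\label{gen}
F(\mu_j)\wstar\langle\nu_x,F\rangle\Ln\mres\Omega+\langle\nu_x^\infty,F^\infty\rangle\lambda
\quad\text{for all admissible }F.
\end{equation}
This agrees with the usual definition: $F=|\cdot|$ bounds the masses, and countably many of the
products $\eta(x)F(z)$ span a dense subspace of the usual space of integrands, which is isomorphic
to the continuous functions on the product of $\overline\Omega$ and the closed unit ball of $\V$.
For the same reason, countably many pairs $(\eta,F)$ suffice to verify \eqref{gen}. Since $F$ is
Lipschitz, \eqref{gen} is unaffected by perturbations that tend to zero in $\lebe^1$.

The splitting lemma has a short proof, which we include.

\begin{lemma}\label{split}
Every bounded sequence $(V_j)$ in $\lebe^1(\Omega,\V)$ has a subsequence, not relabelled, for which
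there are pairwise disjoint measurable sets $E_j\subset\Omega$ such that
$(V_j\mathbf{1}_{\Omega\setminus E_j})$ is uniformly integrable.
\end{lemma}

\begin{proof}
The quantity $m(R)\coloneqq\limsup_j\int_{\{|V_j|>R\}}|V_j|\dif x$ decreases to a limit $m$ as
$R\to\infty$. Pass to a subsequence such that $\int_{G_j}|V_j|\dif x\geq m-1/j$, where
$G_j\coloneqq\{|V_j|>j\}$. Then
$$
\limsup_{j\to\infty}\int_{\{|V_j|>R\}\setminus G_j}|V_j|\dif x\leq m(R)-m\to0
\quad\text{as }R\to\infty,
$$
so $(V_j\mathbf{1}_{\Omega\setminus G_j})$ is uniformly integrable. As $\Ln(G_j)\to0$, a further
subsequence of the pairs $(V_j,G_j)$ satisfies $\int_{G_k}|V_j|\dif x\leq2^{-k}$ whenever $j<k$.
The sets $E_j\coloneqq G_j\setminus\bigcup_{k>j}G_k$ are pairwise disjoint and
$\int_{G_j\setminus E_j}|V_j|\dif x\leq2^{-j}$, which gives the claim.
\end{proof}

The next lemma is the heart of the matter. It involves no differential constraint.

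\begin{lemma}\label{average}
If a sequence $(V_j)$ in $\lebe^1(\Omega,\V)$ generates $(\nu_x,\lambda,\nu_x^\infty)$, then there
are finite convex combinations $W_j=\sum_{k\geq j}t_{jk}V_k$ that generate
$\bigl(\delta_{\bar\nu_x},\lambda,\nu_x^\infty\bigr)$.
\end{lemma}

\begin{proof}
Let $F$ be admissible. We begin with the familiar fact that oscillation and concentration do not
interact: if $(A_j)$ is uniformly integrable, $(B_j)$ is bounded in $\lebe^1$ and
$\Ln(\{B_j\neq0\})\to0$, then
\begin{equation}\label{add}
F(A_j+B_j)-F(A_j)-F^\infty(B_j)\to0\quad\text{in }\lebe^1(\Omega).
\end{equation}
Indeed, the left hand side vanishes where $B_j=0$. By \eqref{rec}, its modulus on $\{B_j\neq0\}$ is
at most $2\operatorname{Lip}(F)|A_j|+|F(0)|+c_\varepsilon+\varepsilon|B_j|$. Integrate over this
set and let first $j\to\infty$, then $\varepsilon\searrow0$.

We may replace $(V_j)$ by the subsequence from Lemma~\ref{split}. Put
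$A_j\coloneqq V_j\mathbf{1}_{\Omega\setminus E_j}$ and $B_j\coloneqq V_j\mathbf{1}_{E_j}$. The sets
$E_j$ are disjoint, so $\Ln\bigl(\bigcup_{k\geq j}E_k\bigr)\to0$ and \eqref{add} applies. We claim
that
\begin{equation}\label{limits}
F(A_j)\wstar\langle\nu_x,F\rangle\Ln\mres\Omega
\qquad\text{and}\qquad
F^\infty(B_j)\wstar\langle\nu_x^\infty,F^\infty\rangle\lambda.
\end{equation}
For bounded $F$ we have $F^\infty=0$, and the first limit follows from \eqref{gen} and \eqref{add}.
It extends to all admissible $F$ by truncating $F$ at the levels $\pm R$ and letting $R\to\infty$,
because $(F(A_j))$ is uniformly integrable and $\langle\nu_x,|F|\rangle$ is integrable. The second
limit follows by subtracting the first from \eqref{gen} and using \eqref{add}.

Taking $F$ linear in \eqref{limits} gives $A_j\wstar\bar\nu$, where $\bar\nu(x)\coloneqq\bar\nu_x$.
By the Dunford--Pettis theorem this convergence is weak in $\lebe^1$. Mazur's lemma therefore
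provides finite convex combinations
$$
\tilde A_j\coloneqq\sum_{k\geq j}t_{jk}A_k\to\bar\nu\quad\text{strongly in }\lebe^1(\Omega,\V).
$$
With the same weights, define $\tilde B_j\coloneqq\sum_{k\geq j}t_{jk}B_k$ and
$W_j\coloneqq\tilde A_j+\tilde B_j=\sum_{k\geq j}t_{jk}V_k$. At each point at most one $B_k$ is
nonzero, and $F^\infty$ is positively $1$-homogeneous. Hence, by \eqref{limits},
$$
F^\infty(\tilde B_j)=\sum_{k\geq j}t_{jk}F^\infty(B_k)\wstar\langle\nu_x^\infty,F^\infty\rangle\lambda.
$$
Moreover, $F(\tilde A_j)\to F(\bar\nu)$ in $\lebe^1$. The sequence $(\tilde A_j)$ is uniformly
integrable, while $(\tilde B_j)$ is bounded in $\lebe^1$ and $\tilde B_j$ vanishes outside
$\bigcup_{k\geq j}E_k$. So \eqref{add} applies to these two sequences as well, and yields
\[
F(W_j)\wstar F(\bar\nu_x)\Ln\mres\Omega+\langle\nu_x^\infty,F^\infty\rangle\lambda.\qedhere
\]
\end{proof}

Only the standard steps of smoothing and cutting off remain. For the former, recall that each
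$w\in\bv(\Omega,\RN)$ is the $\lebe^1$ limit of maps
$w^k\in(\hold^\infty\cap\sobo^{1,1})(\Omega,\RN)$ with
$|(\Ln,Dw^k)|(\Omega)\to|(\Ln,Dw)|(\Omega)$ (area-strict approximation, \cite[Lem.~1]{KrRi}).
By Reshetnyak's continuity theorem \cite[Thm.~2.39]{AFP}, such maps satisfy
$F(Dw^k)\wstar F(Dw)$ for every admissible $F$.

\begin{proof}[Proof of Theorem \ref{thm}]
Adding constants, we arrange that each $u_j$ has the same mean over $\Omega$ as $u$. Then
$u_j\to u$ in $\lebe^1(\Omega,\RN)$ by Poincar\'e's inequality and compactness in $\bv$. Next,
replace $u_j$ by a smooth $\sobo^{1,1}$ approximation that is $1/j$-close to it in $\lebe^1$ and
changes $\int_\Omega\eta\dif F(Du_j)$ by at most $1/j$ for the first $j$ of the countably many
pairs $(\eta,F)$. We still have that $u_j\to u$ in $\lebe^1$ and that $(Du_j)$ generates $\nu$.

Lemma~\ref{average} with $V_j=Du_j$ now gives maps
$w_j\coloneqq\sum_{k\geq j}t_{jk}u_k\in(\hold^\infty\cap\sobo^{1,1})(\Omega,\RN)$ such that
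\begin{equation}\label{free}
w_j\to u\text{ in }\lebe^1(\Omega,\RN)
\quad\text{and}\quad
(Dw_j)\text{ generates }\bigl(\delta_{\bar\nu_x},\lambda,\nu_x^\infty\bigr).
\end{equation}

To correct the boundary values, put $h_j\coloneqq w_j-\phi_j\ast u$, so that $h_j\to0$ in
$\lebe^1(\Omega,\RN)$. Let
$K_i\coloneqq\{x\in\overline\Omega\colon\operatorname{dist}(x,\partial\Omega)\leq1/i\}$ and take
$\rho_i\in\hold_c^\infty(\Omega,[0,1])$ with $\rho_i=1$ on $\Omega\setminus K_i$. For a finite
measure $\mu$ on $\Rn$ and a compact set $K$ we have, with $c\coloneqq\sup_j\|\phi_j\|_{\lebe^1}$,
\begin{equation}\label{moll}
\limsup_{j\to\infty}\int_K|\phi_j\ast\mu|\dif x
\leq\limsup_{j\to\infty}\int_{\Rn}|\phi_j(y)|\,|\mu|(K-y)\dif y\leq c|\mu|(K).
\end{equation}
Also $|Dw_j|\wstar|\bar\nu_x|\Ln\mres\Omega+\lambda$ by \eqref{free}. Since $K_i$ is compact and
$h_j\otimes D\rho_i\to0$ in $\lebe^1$ for fixed $i$, it follows that
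$$
\limsup_{j\to\infty}\int_\Omega\bigl|D\bigl((1-\rho_i)h_j\bigr)\bigr|\dif x
\leq\int_{K_i\cap\Omega}|\bar\nu_x|\dif x+\lambda(K_i)+c|Du|(K_i).
$$
The right hand side tends to zero as $i\to\infty$, because $K_i$ decreases to $\partial\Omega$ and
$\lambda(\partial\Omega)=|Du|(\partial\Omega)=0$. So if $i(j)\to\infty$ slowly enough, the maps
$v_j\coloneqq\rho_{i(j)}h_j\in\hold_c^\infty(\Omega,\RN)$ satisfy
$$
Dw_j-D(\phi_j\ast u+v_j)=D\bigl((1-\rho_{i(j)})h_j\bigr)\to0\quad\text{in }\lebe^1(\Omega,\M).
$$
In view of \eqref{free}, this completes the proof.
\end{proof}

\begin{remark}\label{rem:ext}
The statement in \cite{KrRa_conc} leaves the meaning of $\phi_j\ast u$ near $\partial\Omega$
implicit, and the proof there mollifies the measure $Du\mres\Omega$. That reading is equivalent to
ours: by \eqref{moll} with $\mu=Du\mres(\Rn\setminus\Omega)$ and $K=\overline\Omega$, the difference
$D(\phi_j\ast u)-\phi_j\ast(Du\mres\Omega)$ tends to zero in $\lebe^1(\Omega,\M)$. One cannot in
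general extend $u$ itself by zero. For $u_j(x)=u(x)=x$ on $(0,1)$ and standard even mollifiers,
the integral of $D(\phi_j\ast u+v_j)$ over $(0,1)$ would then tend to $\frac12$ instead of $1$.
\end{remark}

\begin{remark}
The hypothesis $\lambda(\partial\Omega)=0$ enters only in the cut-off, so \eqref{free} holds
without it. Furthermore, Lemma~\ref{average} preserves every convex constraint. In particular, if a
Young measure is generated by $\lebe^1$ fields in the kernel of a linear differential operator,
then so is $\bigl(\delta_{\bar\nu_x},\lambda,\nu_x^\infty\bigr)$. The constant rank condition
assumed in \cite{KrRa} is not required for this.
\end{remark}

\begin{example}
Lemma~\ref{average} fails for sequences of measures, which is why we smooth before averaging. Let
$\Omega=(0,1)^2$, $S=(0,1)\times\{\frac12\}$, $\sigma=\mathscr{L}^2\mres\Omega+\mathscr{H}^1\mres S$
and $r_j(t)=\operatorname{sgn}\sin(2^j\pi t)$. The measures $r_j(x_1)\sigma$ generate a Young
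measure with $\nu_x=\nu_x^\infty=\frac12(\delta_{-1}+\delta_1)$ and $\lambda=\mathscr{H}^1\mres S$.
Their convex combinations have the form $f_j(x_1)\sigma$ with $|f_j|\leq1$. If these generate a
Young measure with oscillation part $\delta_0$, then testing with $F(z)=\min\{|z|,1\}$ shows that
$f_j\to0$ in $\lebe^1(0,1)$. But then $f_j(x_1)\sigma\to0$ in total variation, and the
concentration has disappeared together with the oscillation.
\end{example}

\begin{thebibliography}{99}

\bibitem{Alberti0} Alberti, G., 1991. A Lusin type theorem for gradients.
Journal of Functional Analysis, 100(1), pp.110-118.

\bibitem{AB} Alibert, J.J. and Bouchitt\'e, G., 1997. Non-uniform integrability and generalized
Young measures. Journal of Convex Analysis, 4, pp.129-148.

\bibitem{AFP} Ambrosio, L., Fusco, N. and Pallara, D., 2000. \textit{Functions of bounded variation
and free discontinuity problems}. Oxford University Press.

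\bibitem{DeSc} Delbaen, F. and Schachermayer, W., 1999. A compactness principle for bounded
sequences of martingales with applications. In \textit{Seminar on Stochastic Analysis, Random Fields
and Applications}, Progress in Probability 45, Birkh\"auser, pp.137-173.

\bibitem{FLSW} Feireisl, E., Luk\'a\v{c}ov\'a-Medvid'ov\'a, M., She, B. and Wang, Y., 2019.
Computing oscillatory solutions of the Euler system via $\mathcal{K}$-convergence.
arXiv preprint arXiv:1910.03161.

\bibitem{FMP} Fonseca, I., M\"uller, S. and Pedregal, P., 1998. Analysis of concentration and
oscillation effects generated by gradients. SIAM Journal on Mathematical Analysis, 29(3),
pp.736-756.

\bibitem{GeRi} Gennaioli, L. and Rindler, F., 2026. Concentration phenomena and the Vanishing Mass
Conjecture. arXiv preprint arXiv:2608.20899.

\bibitem{KaPe} Kadec, M.I. and Pe\l czy\'nski, A., 1962. Bases, lacunary sequences and complemented
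subspaces in the spaces $L_p$. Studia Mathematica, 21, pp.161-176.

\bibitem{Komlos} Koml\'os, J., 1967. A generalization of a problem of Steinhaus.
Acta Mathematica Academiae Scientiarum Hungaricae, 18, pp.217-229.

\bibitem{Kristensen} Kristensen, J., 1999. Lower semicontinuity in spaces of weakly differentiable
functions. Mathematische Annalen, 313(4), pp.653-710.

\bibitem{KrRa} Kristensen, J. and Rai\cb{t}\u{a}, B., 2019. Oscillation and concentration in
sequences of PDE constrained measures. arXiv preprint arXiv:1912.09190.

\bibitem{KrRa_conc} Kristensen, J. and Rai\cb{t}\u{a}, B., 2021. Concentration effects of BV
gradients have gradient structure. arXiv preprint arXiv:2112.10897.

\bibitem{KrRi} Kristensen, J. and Rindler, F., 2010. Characterization of generalized gradient Young
measures generated by sequences in $W^{1,1}$ and $BV$. Archive for Rational Mechanics and Analysis,
197(2), pp.539-598.

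\bibitem{Weis} Weis, L.W., 1989. Banach lattices with the subsequence splitting property.
Proceedings of the American Mathematical Society, 105(1), pp.87-96.

\end{thebibliography}
\end{document}
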